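\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{con}[subsection]{Conventions}

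\begin{document}

\title[Faber--Zagier relations for singular curves]
{Faber--Zagier relations for singular curves via the compactified Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drummond-Cole and Tavakol obtained the top Faber--Zagier relation for smooth curves from a relation on the universal Jacobian.
We extend their theorem to integral curves with arbitrary planar singularities.
Their gluing operator acquires one new term, and its powers define universal polynomials in the Chern classes of the sheaf of differentials.
With these polynomials in place of the powers of the canonical class, every Faber--Zagier relation holds for such curves and comes from the compactified Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

The Faber--Zagier relations are polynomial identities among the kappa classes of a family of smooth curves.
They were proved by Pandharipande and Pixton \cite{PP}.
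Yin \cite{Y} constructed relations on the universal Jacobian by means of the Polishchuk operator $\DD$, and in computations these give the same ideal (see also \cite{Pi2}).
Drummond-Cole and Tavakol \cite{DT} proved that in genus $3k-1$ the vanishing of one class on the Jacobian, $p_{3,1}^{2k}$, gives the \emph{top} Faber--Zagier relation, the one of codimension $k$.

On singular curves the relations need correction terms.
For stable curves these were found by Pixton \cite{Pi} and established in \cite{PPZ,J1}.
Relations coming from the Jacobian have also been extended to stable curves \cite{CJ,CGJZ}.
All of these formulas are sums over dual graphs, so they are tied to nodes.
We know of no earlier form of the Faber--Zagier relations that allows arbitrary plane curve singularities, such as those in a linear system on a surface.

In this note we remove the smoothness hypothesis from the theorem of \cite{DT}.
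We show that for integral curves with planar singularities the corresponding relation on the compactified Jacobian gives an explicit extension of the top relation.
The compactified Jacobian also gives an extension of every other Faber--Zagier relation, in exactly the original range and in every genus.
One formula covers all singularities at once.
Combinatorially, the trivalent graphs counted in \cite{DT} are replaced by triangulated surfaces.
Analytically, the Airy integral is replaced by the cubic $\beta$-ensemble.

Several ideas in the proof are borrowed.
Relations from maps with positive dimensional fibers go back to Faber \cite{F}.
Extracting Faber--Zagier relations as leading coefficients is the method of Ionel \cite{Io} and of \cite{PP}, and their description as the absence of poles is due to Janda \cite{J2}.
Our universality argument follows Li \cite{Li} and Rennemo \cite{R}.
The links between Hilbert schemes of the plane, Jack polynomials and $\beta$-ensembles are well known \cite{LQW,DV}.

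\begin{con}
We work over $\mathbb{C}$, and Chow groups have rational coefficients.
A \emph{planar family} is a flat projective morphism $\pi:\CC\to B$ of smooth quasi-projective varieties whose fibers are integral curves of arithmetic genus $g\geq2$ and of embedding dimension at most two at every point.
The moduli stack of such curves is a smooth quotient stack, and its universal curve is smooth.
By \cite{EG} our results therefore hold on this stack, from which they can be pulled back to any family.
Products and Hilbert schemes are relative to $B$.
\end{con}

\section{Tautological classes and the compactified Jacobian}

We first recall the smooth case from \cite{Y,DT}.
The tautological ring of the universal Jacobian over $\CM_{g,1}$ is generated by $\psi$ and by classes $p_{i,j}$ of codimension $(i+j)/2$.
We call $i$ the \emph{weight}.
We have $p_{0,0}=g$, and $p_{i,j}=0$ if an index is negative.
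Monomials of weight greater than $2g$ vanish, and relations are preserved by
\begin{align*}
\DD={}&\frac12\sum_{i,j,k,l}\left(\psi p_{i-1,j-1}p_{k-1,l-1}-\binom{i+k-2}{i-1}p_{i+k-2,j+l}\right)\partial_{p_{i,j}}\partial_{p_{k,l}}\\
&+\sum_{i,j}p_{i-2,j}\partial_{p_{i,j}}.
\end{align*}
The theorem of \cite{DT} says that for $g=3k-1$ the expression $\DD^{3k}(p_{3,1}^{2k})$ is a nonzero multiple of the top Faber--Zagier relation.

\subsection{Characteristic classes of planar families}
Define polynomials $c_i$ in three variables by
\[
1+c_1+c_2+\cdots=\frac{(1+z_1)(1+z_2)}{1+\mu}.
\]
Thus $K\coloneqq c_1=z_1+z_2-\mu$, $c_2=(z_1-\mu)(z_2-\mu)$ and $c_{i+2}=(-\mu)^ic_2$.
Let $\sR\subset\QQ[z_1,z_2,\mu]$ be the algebra generated by the $c_i$.
It consists of the polynomials which are symmetric in $z_1,z_2$ and become independent of $z_2$ when $\mu=z_2$.
Indeed, after subtracting a polynomial in $K$, such a polynomial is divisible by $c_2$, and the quotient is a polynomial in $K$, $c_2$ and $\mu$.

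The next lemma is a case of a result of Pragacz \cite{Pr}.

\begin{lem}\label{lem:corank}
Let $T\to E$ be a map of vector bundles of ranks $m+1$ and $m\geq1$ which has rank at least $m-1$ everywhere.
Let $f$ be a polynomial in the Chern classes of two such bundles.
Suppose that $f$ vanishes identically when the Chern roots of $T^\vee$ and $E^\vee$ are replaced by
\begin{equation}\label{eq:roots}
(z_1,z_2,y_1,\dots,y_{m-1})\quad\text{and}\quad(\mu,y_1,\dots,y_{m-1}).
\end{equation}
Then $f(T,E)=0$.
\end{lem}

\begin{proof}
It suffices to work in the $\mathrm{GL}_{m+1}\times\mathrm{GL}_m$-equivariant Chow ring of the space of matrices of rank at least $m-1$.
There are two orbits.
Restriction to the closed orbit is the substitution \eqref{eq:roots}, and restriction to the open orbit is its specialization at $\mu=z_2$.
So $f$ is the push-forward of a class $f'$ on the closed orbit.
The normal bundle of this orbit has top Chern class $(z_1-\mu)(z_2-\mu)$.
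This class annihilates $f'$, so $f'=0$.
\end{proof}

For a planar family the lemma applies to $T_\CC\to\pi^*T_B$.
Hence $c_i\mapsto c_i(\Omega_\pi)$ defines a ring homomorphism $\sR\to\CH^*(\CC)$, which we omit from the notation.
The classes $\kappa_i=\pi_*K^{i+1}$ are the usual kappa classes, and $\pi_*c_2$ is the class of the discriminant.

\subsection{Relations from the compactified Jacobian}
Let $\Jb_n\to B$ parametrize torsion-free sheaves of rank one and degree $-n$ on the fibers of a planar family.
It is proper over $B$, with fibers of dimension $g$ \cite{AK,AIK}.
Let $\CC^{[n]}$ be the Hilbert scheme of $n$ points, and let $Y_n\subset\CC^n\times\CC^{[n]}$ be the closure of the locus of $n$ distinct ordered points.
We write $\rho:Y_n\to B$ for the projection.
The Abel--Jacobi map $\aj:Y_n\to\Jb_n$ sends a subscheme to its ideal sheaf.

A line bundle $M$ on $\CC$ gives a tautological bundle $M^{[n]}$ of rank $n$ on $Y_n$.
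A class $\gamma$ on $\CC$ gives a class $\gamma^{(n)}=\sum_i\pr_i^*\gamma$.
Fix $\eta\in\CH^1(\CC)$ of degree one on the fibers, for instance $K/(2g-2)$, and put
\[
\vartheta=c_1(\OO^{[n]})+\tfrac12K^{(n)},\qquad \theta=\vartheta+n\eta^{(n)}.
\]

\begin{prop}\label{prop:jacobian}
The class $\theta$ is pulled back from $\Jb_n$.
If $\alpha$ is a polynomial in classes $\gamma^{(n)}$ of codimension less than $n-g$, then $\aj_*(\alpha\cap[Y_n])=0$, and hence $\rho_*(e^\theta\alpha)=0$.
\end{prop}

\begin{proof}
The evaluation map $M^{[n]}\to\bigoplus_i\pr_i^*M$ degenerates along a Cartier divisor that does not depend on $M$.
Hence $c_1(M)^{(n)}=c_1(M^{[n]})-c_1(\OO^{[n]})$.
Up to a class from $B$, the class $-c_1(M^{[n]})$ is the first Chern class of $\det R\pi_*(M\otimes\mathcal I)$, where $\mathcal I$ is the universal ideal.
Scalar automorphisms of $\mathcal I$ act on this determinant with weight $\deg M+1-g-n$.
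So $-\theta$ is a combination of such determinants of total weight $(1-g-n)+(g-1)+n=0$, and it descends to $\Jb_n$.
Finally, the dimension of $\alpha\cap[Y_n]$ exceeds that of $\Jb_n$.
\end{proof}

\section{Faber--Zagier relations}

Consider the series
\[
A(t)=\sum_{n\geq0}\frac{(6n)!}{(3n)!(2n)!}t^n,\qquad
\widetilde A(t)=\sum_{n\geq0}\frac{(6n)!}{(3n)!(2n)!}\frac{6n+1}{6n-1}t^n,
\]
\[
\Psi(t,\mathbf p)=(1+tp_3+t^2p_6+\cdots)A(t)+(p_1+tp_4+\cdots)\widetilde A(t),
\]
and let $\{\ \}$ be the linear operation $\{t^n\}=\kappa_n$.
The classical relations say that for a family of smooth curves the coefficient of $\mathbf p^\sigma$ in $\exp(-\{\log\Psi\})$ vanishes in codimension $d$ when
\begin{equation}\label{eq:range}
g-1+|\sigma|<3d\qquad\text{and}\qquad g\equiv d+|\sigma|+1\pmod 2.
\end{equation}
The top relation is the case $\sigma=\emptyset$, $d=k$, $g=3k-1$.

\begin{dfn}
Define operators on polynomials in $q_0,q_1,q_2,\dots$ by
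\begin{gather*}
\partial_1=\sum_i\binom i2q_{i-2}\partial_{q_i},\qquad
\partial_2=\frac12\sum_{i,j}ij\,q_{i+j-2}\partial_{q_i}\partial_{q_j},\\
\partial_{\mathrm{cut}}=\frac12\sum_{i,j\geq0}(i+j+2)\,q_iq_j\partial_{q_{i+j+2}}.
\end{gather*}
The \emph{planar gluing operator} is
\[
\partial=(z_1+z_2)\partial_1-\partial_2+z_1z_2\,\partial_{\mathrm{cut}}.
\]
We define $\sF_j(z_1,z_2,\mu)$, homogeneous of degree $j+1$, by
\begin{equation}\label{eq:defF}
\sum_{k\geq0}\frac{\partial^{3k}(q_3^{2k})}{(3k)!\,(2k)!\,36^k}
=\exp\Big(-q_0\sum_{j\geq1}\sF_j\Big),\qquad q_0=-\frac{\mu}{z_1z_2}.
\end{equation}
\end{dfn}

The left side of \eqref{eq:defF} involves no $q_i$ with $i>0$, because $\partial$ lowers the sum of the indices by two.
Lemma~\ref{lem:key} will show that $\sF_j\in\sR$.

\begin{rem}
For $(z_1,z_2)=(1,0)$ we get the negative gluing operator of \cite{DT}, with the second index suppressed.
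In general one can think of $q_i$ as an $i$-gon.
Then $\partial_2$ glues sides of different polygons.
Gluing two sides of the same polygon with a twist gives $\partial_1$, and gluing them without a twist cuts the boundary in two.
So \eqref{eq:defF} is a weighted count of closed surfaces made of $2k$ triangles.
\end{rem}

\begin{ex}
We have $\partial q_3=3Kq_1$, $\partial(q_3^2)=6Kq_1q_3-9q_4$ and $\partial^3(q_3^2)=-q_0(90K^2-18c_2)$.
The first two classes are
\[
\sF_1=\frac{5c_1^2-c_2}{24},\qquad \sF_2=\frac{30c_1^3-17c_1c_2+3c_3}{96}.
\]
\end{ex}

\begin{dfn}
Put
\[
\sF(\phi)=\tfrac13\phi^{3/2}-\tfrac14K\log\phi+\sum_{j\geq1}\sF_j\,\phi^{-3j/2}.
\]
For classes $\gamma_1,\dots,\gamma_l$ on $\CC$, let $\FZ^d(\gamma_1,\dots,\gamma_l)\in\CH^d(B)$ be the codimension $d$ part of the coefficient of $t_1\cdots t_l$ in
\[
\exp\big(-\pi_*\sF(1+t_1\gamma_1+\dots+t_l\gamma_l)\big).
\]
For $l=0$ we write $\FZ^d$. It is the codimension $d$ part of $\exp(-\sum_j\pi_*\sF_j)$.
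\end{dfn}

\begin{thm}\label{thm:main}
Let $\pi:\CC\to B$ be a planar family of genus $g$.
\begin{enumerate}
\item Let $g=3k-1$ and $n>g$.
The vanishing of $\aj_*[Y_n]$ on the compactified Jacobian gives the top relation $\FZ^k=0$.
More precisely,
\[
\frac{(-1)^n}{n!\,(n+k)!}\,\rho_*(\theta^{n+k})=\FZ^k
\]
is an identity of universal expressions.
\item Let $g$ be arbitrary, let $\gamma_i\in\CH^{k_i}(\CC)$ with $k_i\geq1$, and let $\sigma$ be the partition with parts $3k_i-2$.
If \eqref{eq:range} holds, then
\[
\FZ^d(\gamma_1,\dots,\gamma_l)=0.
\]
This relation is a consequence of the relations on the compactified Jacobian in Proposition~\ref{prop:jacobian}.
\end{enumerate}
\end{thm}

\begin{rem}
The meaning of (1) is as follows.
Proposition~\ref{prop:universal} expands the left side as a polynomial in the symbols $\pi_*(\eta^ax)$ with $x\in\sR$.
The two sides agree once we substitute $\pi_*1=0$, $\pi_*\eta=1$ and $\pi_*K=2g-2$.
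For smooth curves, (1) is the theorem of \cite{DT} and (2) contains all the classical relations; see Section~\ref{sec:smooth}.
\end{rem}

\begin{ex}
A general net of plane quartics is a planar family of genus $3$ over $\mathbb P^2$ with some cuspidal fibers.
Let $h$ and $H$ be the hyperplane classes of the plane and of the net.
Then $c_1=h+H$, $c_2=7h^2+5hH+H^2$ and $c_3=(4h+H)c_2$, which gives
\[
\pi_*\sF(1+th)=2t+\big(\tfrac34-\tfrac54t+\tfrac18t^2\big)H+\big(\tfrac9{32}-\tfrac{21}{16}t+\tfrac18t^2\big)H^2.
\]
The coefficient of $H^2$ in $\exp(-\pi_*\sF(1+th))$ is $\frac38t+O(t^3)$.
So $\FZ^2$ and $\FZ^2(h,h)$ vanish, as the theorem predicts.
The class $\FZ^2(h)$ does not vanish, so the parity condition is needed.
\end{ex}

The proof has three steps.
In Section~\ref{sec:universal} we express the push-forwards $\rho_*(e^\theta\alpha)$ through one power series $G$, defined by the Hilbert schemes of the plane.
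The key Lemma~\ref{lem:key} says that $G$ has a branch point at which its leading singular part is $\sF$.
In Section~\ref{sec:proof} we show that Proposition~\ref{prop:jacobian} forces the poles of even order at this point to cancel.

\section{A universal formula}\label{sec:universal}

Let a torus act on $\Aff^2$ so that the coordinate functions have weights $z_1,z_2$, and let $L$ be a character of weight $-\mu$.
Define $G(v)$ by the equivariant integrals
\begin{equation}\label{eq:defG}
\exp\Big(\frac{\mu\,G(v)}{z_1z_2}\Big)=\sum_{n\geq0}(-v)^n\int_{\Hilb^n(\Aff^2)}c_n(L\otimes\OO^{[n]})\,e^{c_1(\OO^{[n]})+nK/2}.
\end{equation}
By localization the right side is the sum over partitions
\begin{equation}\label{eq:partitions}
\sum_\lambda(-v)^{|\lambda|}\prod_{(i,j)\in\lambda}
\frac{(w-\mu)\,e^{w+K/2}}{\big((a+1)z_1-\ell z_2\big)\big((\ell+1)z_2-az_1\big)}.
\end{equation}
Here $a$ and $\ell$ are the arm and leg of the box $(i,j)$, and $w=(j-1)z_1+(i-1)z_2$.

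\begin{prop}\label{prop:universal}
We have $G=\sum_{j\geq0}G_j$, where $G_j$ is a power series in $v$ with coefficients in the degree $j$ part of $\sR$.
For every planar family and every $\xi\in\CH^{>0}(\CC)$,
\[
\sum_{n\geq0}\frac{(-v)^n}{n!}\,\rho_*\exp(\vartheta+\xi^{(n)})=\exp\big(-\pi_*G(ve^\xi)\big).
\]
\end{prop}

\begin{proof}
We use the universal classes $C_{m,n}$ of Lemma~\ref{lem:cluster}, and put
\[
G^{(m)}(v)=-\sum_{n\geq1}\frac{(-v)^n}{n!}\,C_{m,n}\,e^{nK/2},\qquad K=c_1(E)-c_1(T).
\]

We first compute $G^{(m)}$ on a test family.
Let $B$ be the space of squarefree polynomial maps $f:\Aff^2\to L$ of degree at most $e$.
Enlarge the torus so that it acts on a vector space $V$ with new weights $-y_1,\dots,-y_{m-1}$.
Take $P=B\times\Aff^2\times V$ and $E=L\oplus V$, with the section $(f,\mathrm{id}_V)$.
The Chern roots are then as in \eqref{eq:roots}.
The codimension of the non-squarefree polynomials grows with $e$.
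So in any given degree we may identify the equivariant Chow ring of $B\times\Aff^{2n}$ with that of a point.

Push the equivariant form of \eqref{eq:cluster} forward to $B\times\Aff^{2n}$ and divide by $(z_1z_2)^n$.
By Lemma~\ref{lem:dimension}, the cycle $[Y_n]$ is cut out by $c_n(L\otimes\OO^{[n]})$ from the closure of the configuration space in $B\times\Aff^{2n}\times\Hilb^n(\Aff^2)$.
The left side therefore becomes
\[
n!\int_{\Hilb^n(\Aff^2)}c_n(L\otimes\OO^{[n]})\,e^{c_1(\OO^{[n]})}.
\]
On the right side each block $\fb$ contributes $-\mu\,C_{m,|\fb|}/(z_1z_2)$.
By the exponential formula, the substitution \eqref{eq:roots} takes $G^{(m)}$ to $G$.

In particular the coefficients of $G$ are power series in $z_1,z_2,\mu$, symmetric in $z_1,z_2$.
When $\mu=z_2$ only partitions with one row contribute to \eqref{eq:partitions}, and the sum is $\sum_n(v/z_1)^ne^{n^2z_1/2}/n!$.
This does not involve $z_2$, which proves the first assertion.

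Now take a planar family, with $m=\dim B\geq1$ without loss of generality.
After replacing $B$ by an affine bundle over it (Jouanolou's trick), we may assume that $B$ is affine.
Then $\pr_2^*T_B$ has a section on $B\times B$ which vanishes on the diagonal and whose normal derivative there is the identity.
Pull this section back to $\CC\times_{\mathbb C}B$.
On some open neighborhood $P$ of the graph of $\pi$, its zero scheme is the graph.
So Lemma~\ref{lem:cluster} applies, with $T=T_\CC$ and $E=T_B$.
Multiply \eqref{eq:cluster} by $\exp((K/2+\xi)^{(n)})$ and push forward to $B$.
The exponential formula gives the required identity with $G^{(m)}$ in place of $G$.
These two series agree on $\CC$ by Lemma~\ref{lem:corank}.
\end{proof}

\section{The cancellation of poles}

\begin{lem}\label{lem:key}
Put $v=ue^{-u}$.
Then
\[
G_0=u-\tfrac12u^2,\qquad G_1=-\tfrac12K\log(1-u).
\]
For $j\geq1$, the series $G_{j+1}$ is a polynomial of degree at most $3j$ in $(1-u)^{-1}$ with coefficients in $\sR$.
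The coefficient of $(1-u)^{-3j}$ is $\sF_j$.
\end{lem}

We prove this in Appendix~\ref{app:key}, and first deduce the theorem.

\subsection{Proof of the main theorem}\label{sec:proof}
Fix $d$ and $\gamma_1,\dots,\gamma_l$.
We work modulo $t_1^2,\dots,t_l^2$ and modulo classes of codimension greater than $d$ on $B$.
For a variable $a$, put
\[
\xi=\sum_it_i\gamma_i-2a\eta,\qquad Z=\exp\big(-\pi_*G(ve^{-\xi/2})\big).
\]
By Proposition~\ref{prop:universal},
\begin{equation}\label{eq:coefficient}
[v^n]\,\partial_a^rZ\big|_{a=n}
=\frac{(-1)^n}{n!}\,\rho_*\Big(e^\theta\,(\eta^{(n)})^r\prod_i\big(1-\tfrac12t_i\gamma_i^{(n)}\big)\Big).
\end{equation}
By Proposition~\ref{prop:jacobian}, this vanishes for $n>g+r+\sum k_i$.

Expand $G(ve^{-\xi/2})$ by Taylor's formula, using $v\partial_v=\frac u{1-u}\partial_u$ and Lemma~\ref{lem:key}.
We have $\pi_*G_0=0$ and $\pi_*G_1=-(g-1)\log(1-u)$.
The term of $G_0$ linear in $\xi$ contributes $-\frac u2\pi_*\xi$.
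All other terms push forward to positive codimension, and they are polynomials in $a$ and $(1-u)^{-1}$.
Hence
\begin{equation}\label{eq:shape}
Z=e^{-au}Q(u,a),
\end{equation}
where $Q$ is a polynomial in $a$ and a Laurent polynomial in $1-u$ of degree at most $g-1+l$.

Near $u=1$ define a local coordinate $\epsilon=(1-u)+O((1-u)^2)$ by $v=e^{-1-\epsilon^2/2}$.
Write the Laurent expansion of $Z$ as $\sum_iZ_i(a)\epsilon^i$.
By \eqref{eq:shape}, each $e^aZ_i(a)$ is a polynomial in $a$.

\begin{lem}\label{lem:even}
For $n>g+r+l$ we have
\begin{equation}\label{eq:residue}
[v^n]\,\partial_a^rZ\big|_{a=n}=e^n\sum_{j\geq0}\frac{n^j}{2^jj!}\,(\partial_a^rZ_{-2j-2})(n).
\end{equation}
Consequently $Z_i=0$ in $\CH^*(B)$ for every negative even $i$.
\end{lem}

\begin{proof}
The left side is the residue at $u=0$ of the form $\partial_a^rZ|_{a=n}\,v^{-n-1}dv$.
The factor $e^{-nu}$ from \eqref{eq:shape} cancels the exponential in $v^{-n}=u^{-n}e^{nu}$.
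So the form is rational in $u$, and it is regular at infinity for $n>g+r+l$.
The left side is thus minus the residue at $u=1$.
There $v^{-n-1}dv=-e^{n+n\epsilon^2/2}\epsilon\,d\epsilon$, which gives \eqref{eq:residue}.

Only finitely many $Z_{-2j-2}$ are nonzero.
Let $r_0$ bound the degrees of the polynomials $e^aZ_{-2j-2}(a)$.
For all large $n$, the class \eqref{eq:coefficient} vanishes for $0\leq r\leq r_0$.
Then the polynomial
\[
\sum_j\frac{n^j}{2^jj!}\,e^aZ_{-2j-2}(a)
\]
has a zero of order greater than $r_0$ at $a=n$, so it vanishes identically.
Since this holds for all large $n$, each summand vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $G$ as a function of $\phi=\epsilon^2$.
Replacing $v$ by $ve^{-\xi/2}$ replaces $\phi$ by $\phi+\xi$.
Since $\partial_\phi G_0=-u/2$, Lemma~\ref{lem:key} gives
\begin{align*}
G_0&=\tfrac12-\tfrac12\phi+\tfrac13\phi^{3/2}+O(\epsilon^4),\\
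G_1&=-\tfrac14K\log\phi+O(\epsilon),\\
G_{j+1}&=\sF_j\,\phi^{-3j/2}+O(\epsilon^{1-3j}).
\end{align*}
The first two terms of $G_0$ contribute the factor $\exp(\frac12\pi_*\xi)$ to $Z$.
This factor is invertible and independent of $\epsilon$.
Let $Z'$ be the quotient of $Z$ by it.

The term $\pi_*G_1$ contributes the factor $\epsilon^{g-1}(1+O(\epsilon))$ to $Z'$.
Consider any other term of the Taylor expansion.
Suppose that it has codimension $c$ on $B$, and that it contains $r$ copies of $\eta$ and the classes $\gamma_i$ for $i\in I$.
Each derivative in $\phi$ lowers the order in $\epsilon$ by at most two, so its order is at least
\[
-3c+r+\sum_{i\in I}(3k_i-2).
\]
Its coefficient in exactly this order is obtained by replacing $G$ with $\sF$.
Therefore the codimension $d$ part of the coefficient of $t_1\cdots t_l$ in $Z'$ is
\begin{equation}\label{eq:leading}
\epsilon^{\,g-1+|\sigma|-3d}\big(\FZ^d(\gamma_1,\dots,\gamma_l)+O(\epsilon)\big).
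\end{equation}
Condition \eqref{eq:range} says precisely that this exponent is negative and even.
Part (2) now follows from Lemma~\ref{lem:even}.

For (1), take $l=0$, $d=k$ and $g=3k-1$.
Then $Z=e^{-a}Z'$, and the exponent in \eqref{eq:leading} is $-2$.
So for $r=0$ and $n>g$ the right side of \eqref{eq:residue} is $\FZ^k$ in codimension $k$, and it is zero in lower codimension.
Compare this with \eqref{eq:coefficient}.
Neither \eqref{eq:residue} nor \eqref{eq:leading} used a relation in $\CH^{>0}(B)$, so we have an identity of universal expressions.
\end{proof}

\subsection{The case of smooth curves}\label{sec:smooth}
We now check that Theorem~\ref{thm:main} specializes as claimed.

\begin{prop}
For smooth curves, the classes $\FZ^d(K^{k_1},\dots,K^{k_l})$ in the range \eqref{eq:range} generate the ideal of classical Faber--Zagier relations.
\end{prop}

\begin{proof}
Here $c_i=0$ for $i\geq2$, so we may put $\mu=z_2$ and $K=z_1=z$.
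The case $N=1$ of \eqref{eq:gaussian} below gives $\sum_j\sF_j=z\log A(z/288)$.
Thus $y(\phi)=\exp(\sF(\phi)/z)$ is the usual formal solution of the Airy equation $4z^2y''=\phi y$.
It follows that
\[
e^{-1/(3z)}\,y(1+2zw)=f_0(w)A(z/288)-f_1(w)\widetilde A(z/288),
\]
where $f_0=1+O(w^2)$ and $f_1=w+O(w^3)$ solve $f''=(1+2zw)f$.
The monomials in $f_b$ have the form $z^iw^{3i+b+2r}$ with $r\geq0$.

Substitute $w=w_1+w_4z+w_7z^2+\cdots$ and multiply by $1+w_3z+w_6z^2+\cdots$.
Apply $z\log$, then $-\pi_*$, then the exponential.
The coefficients of the resulting series are the classes in the statement, multiplied by arbitrary polynomials in the kappa classes.

On the other hand, the product is $\Psi(z/288,\mathbf p)$ for a substitution $\mathbf p=\mathbf p(\mathbf w)$.
Give $w_j$ weight $j$.
Then $p_j$ is a nonzero multiple of $w_j$ plus nonlinear terms, whose weights are at least $j$ and have the parity of $j$.
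Such a substitution is invertible.
It preserves the span of the coefficients of weight at most $3d-g-1$ and of that parity.
\end{proof}

\begin{prop}
For the universal curve over $\CM_{g,1}$, with $\eta$ the class of the section $s$, the left side of Theorem~\ref{thm:main}(1) equals
$\DD^{3k}(p_{3,1}^{2k})/((3k)!(2k)!)$ as a polynomial in $\psi$ and the kappa classes.
\end{prop}

\begin{proof}
For points $x,y$ of the curve put $e_{xy}=\psi+[x=s]+[y=s]-[x=y]$, where $[x=x]=-K_x$.
Let $\ell_x$ be the Poincar\'e class.
By definition, $p_{i,j}$ is the push-forward of $(e_{xx}/2)^{(j-i+2)/2}\ell_x^i/i!$.
Both $\ell_x$ and $e_{xy}$ vanish on $x=s$, and a diagonal merges two points.
So the formula for $\DD$ says that it replaces a pair $\ell_x\ell_y$ by $e_{xy}$ in all possible ways.
Let $\Phi$ denote the weight zero part of $e^\DD$.
Wick's formula gives
\[
\Phi\Big(\big(\textstyle\sum_jp_{j+2,j}\big)^n\Big)=\rho_*\exp\Big(\tfrac12\sum_{x,y}e_{xy}\Big)=e^{n^2\psi/2}\rho_*e^\theta.
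\]
This is an identity of universal expressions, because their coefficients are polynomial in $g$ and a fixed codimension has no relations for large $g$.
For $g=3k-1$ and $n>g$, the expression $\rho_*e^\theta$ starts in codimension $k$, so the factor $e^{n^2\psi/2}$ has no effect there.

For a monomial $M$ of weight $2i$ we have $\DD(p_{2,0}M)=p_{2,0}\DD M+(g-2i)M$, and hence $\Phi(p_{2,0}M)=(g-i)\Phi(M)$.
The monomials that contribute in codimension $k$ are $p_{2,0}^{n-r}M$, where $M$ is a product of $r\leq2k$ classes $p_{j+2,j}$ with $j\geq1$ and has weight $2k+2r$.
For these,
\[
\Phi(p_{2,0}^{n-r}M)=\Phi(M)\prod_{i=k+r}^{k+n-1}(g-i).
\]
The product is zero unless $r=2k$.
In that case $M=p_{3,1}^{2k}$ and the product is $(-1)^n(n-2k)!$.
This monomial occurs $\binom n{2k}$ times, which gives the result.
\end{proof}

\section{Final remarks}

Integrality cannot be dropped from Theorem~\ref{thm:main} without changing the formula.
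On $\overline{\CM}_2$, Mumford's relation $5\kappa_1=\delta_0+7\delta_1$ shows that $\FZ^1=-\delta_1/4\neq0$.

The natural next statement would cover all reduced curves with planar singularities, with correction terms on the reducible locus.
We have not proved such a statement.
The series $\sF$ comes from placing all the variables of a $\beta$-ensemble at one critical point of a cubic.
Pixton's formula suggests a sum over decompositions $C=C_+\cup C_-$, with the variables divided between the two critical points.
We also do not know whether the relations of Theorem~\ref{thm:main} are complete.
For smooth curves this is the Faber--Zagier conjecture, which is open \cite{Pi2}.

The operator $\partial$ is a rational Calogero--Moser operator.
It would be interesting to compare it with the actions of rational Cherednik algebras studied by Oblomkov and Yun \cite{OY}.

\appendix

\section{A cluster expansion}

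Let $B$ be a smooth quasi-projective variety, and let $E$ be a vector bundle of rank $m$ on $B$.
Let $P\to B$ be smooth and quasi-projective of relative dimension $m+1$, with relative tangent bundle $T$.
Let $\CC\subset P$ be the zero scheme of a section of the pullback of $E$.
We assume that the nonempty fibers of $\CC\to B$ are reduced curves with planar singularities.
They need not be complete or irreducible.
Define $Y_n$ as before, and let $h$ denote the projections to powers of $\CC$ or $P$.
Put $W_n=\CC^n\times_{\mathrm{Sym}^n\CC}\CC^{[n]}$.

\begin{lem}\label{lem:dimension}
In $W_{n_1}\times\dots\times W_{n_r}$, the locus where two of the points coincide has dimension less than $\dim B+\sum n_i$.
\end{lem}

\begin{proof}
A smooth point of a curve supports one subscheme of each length.
The subschemes of length $k$ supported at a planar singular point form a family of dimension at most $k-1$ \cite{Ia}, and each fiber has finitely many singular points.
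So in each fiber a coincidence costs at least one dimension.
\end{proof}

For a partition $\fp$ of $\{1,\dots,n\}$ into blocks $\fb$, let $\Delta_\fp:\CC^\fp\to\CC^n$ be the corresponding diagonal.

\begin{lem}\label{lem:cluster}
There are power series $C_{m,n}$ in the Chern classes of $T$ and $E$, depending only on $m$ and $n$, such that
\begin{equation}\label{eq:cluster}
h_*\big(e^{c_1(\OO^{[n]})}\cap[Y_n]\big)=\sum_\fp\Delta_{\fp*}\Big(\prod_{\fb\in\fp}\pr_\fb^*C_{m,|\fb|}\cap[\CC^\fp]\Big).
\end{equation}
\end{lem}

\begin{proof}
For a finite set $S$, let $\alpha_S$ be the left side of \eqref{eq:cluster} with the points labeled by $S$.
As in \cite{Li,R}, let $H_S$ be the closure of the configuration space in
\[
P^S\times\prod_{\emptyset\neq I\subset S}\Hilb^{|I|}(P).
\]
It is proper over $P^S$ and carries tautological bundles $\OO^{[I]}$.
The determinant of the evaluation map $\OO^{[I]}\to\OO^I$ defines a Cartier divisor $D_I$, and $c_1(\OO^{[I]})=-D_I$.
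Put $D_\emptyset=0$ and
\[
D'_I=\sum_{J\subset I}(-1)^{|I\setminus J|}D_J,\qquad\text{so that}\qquad D_I=\sum_{J\subset I}D'_J.
\]
Suppose that at some point of $H_S$ the set $I$ splits into nonempty parts $I'$ and $I''$ whose points are disjoint.
Near that point $D_J=D_{J\cap I'}+D_{J\cap I''}$ for $J\subset I$, so $D'_I=0$.
Thus $D'_I$ is supported where all the points labeled by $I$ coincide.

Expand $e^{-D_S}=\prod_I\big(1+(e^{-D'_I}-1)\big)$ as a sum over hypergraphs on $S$, with edges $I$ of size at least two.
This gives
\begin{equation}\label{eq:mayer}
e^{-D_S}=\sum_\fp\prod_{\fb\in\fp}\chi_\fb,
\end{equation}
where $\chi_\fb$ is the sum over connected hypergraphs on $\fb$.
By refined intersection with Cartier divisors \cite[Chapter 2]{Fu}, the class $\chi_S\cap[H_S]$ is defined on the part $H_S^0$ of $H_S$ over the small diagonal.

The section of $E$ induces a section of $E\otimes\OO^{[S]}$ on $H_S$.
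Let $V_S$ be its localized top Chern class \cite[Section 14.1]{Fu}.
This is a class of dimension $\dim B+|S|$ on the locus where the subschemes lie in $\CC$.
Its image in $\prod_{\fb\in\fp}W_\fb$ agrees with the exterior product of the $[Y_\fb]$ over $B$ where all points are distinct.
By Lemma~\ref{lem:dimension}, the two agree everywhere.
Therefore
\[
h_*\Big(\prod_{\fb\in\fp}e^{-D_\fb}\cap V_S\Big)=\prod_{\fb\in\fp}\alpha_\fb,
\]
with the exterior product over $B$ on the right.
M\"obius inversion of \eqref{eq:mayer} now expresses $h_*(\chi_S\cap V_S)$ in terms of the $\alpha_\fb$.
Inverting again, we get
\begin{equation}\label{eq:cumulants}
\alpha_S=\sum_\fp\prod_{\fb\in\fp}h_*(\chi_\fb\cap V_\fb).
\end{equation}

On $H_S^0$, evaluation at the common point is a surjection $\OO^{[S]}\to\OO$.
Let $\mathfrak m$ be its kernel, and put
\[
C_{m,|S|}=h_*\big(c_{\mathrm{top}}(E\otimes\mathfrak m)\,\chi_S\cap[H_S]\big)\in\CH^*(P).
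\]
Localized top Chern classes are multiplicative in exact sequences, and they commute with Cartier divisors and proper push-forward.
Hence $h_*(\chi_S\cap V_S)$ is the image of $C_{m,|S|}\cap[\CC]$ under the small diagonal.
With \eqref{eq:cumulants}, this proves \eqref{eq:cluster}.

It remains to see that $C_{m,n}$ is universal.
Its definition involves only $P\to B$ and $E$.
Near the small diagonal, $H_S$ and its divisors are compatible with \'etale maps of $P$.
They are therefore \'etale locally constant over $B$, so $C_{m,n}$ commutes with base change.
Deform the family $P\times_BP\to P$ to the normal bundle of the diagonal.
This gives a smooth family over $P\times_{\mathbb C}\Aff^1$ with a section.
Restricting $C_{m,n}$ to that section shows that it equals the corresponding class of the vector bundle $T\to P$ along its zero section.
The latter is induced by a $\mathrm{GL}_{m+1}\times\mathrm{GL}_m$-equivariant class of a point.
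So it is a universal series in the Chern classes of $T$ and $E$.
\end{proof}

\section{Proof of the key lemma}\label{app:key}

By Proposition~\ref{prop:universal}, each $G_j$ is a homogeneous polynomial in $z_1,z_2,\mu$ with coefficients in $\QQ[[v]]$.
By interpolation it suffices to prove Lemma~\ref{lem:key} for
\[
z_1=z,\qquad z_2=-\beta z,\qquad \mu=Nz_2,
\]
where $\beta$ and $N$ are positive integers.
Then $\mu/(z_1z_2)=N/z$ and $K=(1+\beta(N-1))z$.

We work with symmetric power series in $s_1,\dots,s_N$, and write $\nabla_i=\partial/\partial s_i$.
Consider the operators
\begin{align*}
\mathsf H&=\sum_i\nabla_i^2+\beta\sum_{i<j}\coth\Big(\frac{s_i-s_j}2\Big)(\nabla_i-\nabla_j),\\
\mathsf H_0&=\sum_i\nabla_i^2+2\beta\sum_{i<j}\frac{\nabla_i-\nabla_j}{s_i-s_j},
\end{align*}
and put $\EE(f)=(e^{z\mathsf H/2}f)(0)$.

\begin{lem}\label{lem:jack}
In $\QQ((z))[[u]]$ we have
\[
\exp\Big(\frac NzG\Big)=\exp\Big(\frac Nz\big(u-\tfrac12u^2\big)\Big)\;
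\EE\Big(\exp\Big(\frac uz\sum_i(e^{s_i}-1-s_i)\Big)\Big).
\]
\end{lem}

\begin{proof}
Let $J_\lambda$ be the Jack polynomials in $x_i=e^{s_i}$ with parameter $\alpha=1/\beta$.
Put $j_\lambda=\prod(\alpha a+\ell+1)(\alpha a+\ell+\alpha)$, the product being over the boxes of $\lambda$.
We use three facts from \cite{St}:
\begin{gather*}
J_\lambda(1,\dots,1)=\prod_{(i,j)\in\lambda}\big(N-i+1+\alpha(j-1)\big),\\
\frac{(\sum_i x_i)^n}{n!}=\alpha^n\sum_{|\lambda|=n}\frac{J_\lambda}{j_\lambda},\qquad
\mathsf HJ_\lambda=\sum_i\lambda_i\big(\lambda_i+\beta(N+1-2i)\big)J_\lambda.
\end{gather*}
For $|\lambda|=n$, the denominator in \eqref{eq:partitions} is $(-1)^n(\beta z)^{2n}j_\lambda$, and $\prod(w-\mu)=(\beta z)^nJ_\lambda(1,\dots,1)$.
The sum $\sum(w+K/2)$ is the eigenvalue of $z\mathsf H/2$ on $J_\lambda$.
Therefore
\[
\exp\Big(\frac NzG\Big)=\EE\Big(\exp\Big(\frac vz\sum_ie^{s_i}\Big)\Big).
\]

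For a scalar $c$, conjugation by $e^{c\sum s_i}$ takes $\mathsf H$ to $\mathsf H+2c\sum\nabla_i+Nc^2$, and the three summands commute.
Hence
\[
\EE\big(e^{c\sum s_i}f\big)=e^{Nzc^2/2}\,\EE\big(f(s_1+cz,\dots,s_N+cz)\big).
\]
Take $c=-u/z$ and $f=\exp(\frac uz\sum e^{s_i})$, and use $v=ue^{-u}$.
\end{proof}

Let $\langle\ \rangle$ be the expectation for the Gaussian $\beta$-ensemble, the probability measure on $\mathbb R^N$ proportional to
\[
\prod_{i<j}(s_i-s_j)^{2\beta}\,e^{-|s|^2/(2z)}\,ds.
\]
We apply it to power series term by term.
For a vector field $X$ invariant under permutations, put
\[
\Div X=\sum_i\nabla_iX_i+2\beta\sum_{i<j}\frac{X_i-X_j}{s_i-s_j}.
\]
This has no poles, and integration by parts gives
\begin{equation}\label{eq:parts}
\langle Xf\rangle=\big\langle(z^{-1}s\cdot X-\Div X)f\big\rangle.
\end{equation}
Applied to a gradient and the function $1$, this yields $\partial_z\langle f\rangle=\frac12\langle\mathsf H_0f\rangle$.
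So $\langle f\rangle=(e^{z\mathsf H_0/2}f)(0)$.

Now put $q_k=-z^{-1}\sum_is_i^k$, so that $q_0=-\mu/(z_1z_2)$.
Differentiation gives
\begin{align*}
\tfrac z2\mathsf H_0q_k&=(z_1+z_2)\binom k2q_{k-2}+\frac{k\,z_1z_2}2\sum_{i+j=k-2}q_iq_j,\\
z\,\nabla q_i\cdot\nabla q_j&=-ij\,q_{i+j-2}.
\end{align*}
Thus $z\mathsf H_0/2$ acts on polynomials in the $q_k$ as the planar gluing operator $\partial$.
By \eqref{eq:defF},
\begin{equation}\label{eq:gaussian}
\Big\langle\exp\Big(\frac1{6z}\sum_is_i^3\Big)\Big\rangle=\exp\Big(\frac Nz\sum_{j\geq1}\sF_j\Big).
\end{equation}

The next lemma is a formal version of the classical parametrix for the heat equation.

\begin{lem}\label{lem:parametrix}
There is a symmetric series $b\in\QQ[[s,z]]$ with constant term $1$ such that $\EE(f)=\langle bf\rangle$ for all symmetric $f$.
\end{lem}

\begin{proof}
The difference $X=\mathsf H-\mathsf H_0$ is a vector field with power series coefficients.
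It is enough to arrange that $\partial_z\langle bf\rangle=\frac12\langle b\,\mathsf Hf\rangle$ for all $f$ independent of $z$.
By \eqref{eq:parts}, this holds if
\[
(z\partial_z+s\cdot\nabla)\,b=\tfrac12(s\cdot X)\,b+\tfrac z2\Div(\nabla b-bX).
\]
Let $b_{r,t}$ be the part of $b$ of degree $r$ in $z$ and degree $t$ in $s$.
The equation expresses $(r+t)b_{r,t}$ through terms with smaller $r$, or with the same $r$ and smaller $t$.
So it can be solved recursively from $b_{0,0}=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $f$ is homogeneous of degree $2e$ in $s$, rescaling $s$ gives
\[
\big\langle e^{u|s|^2/(2z)}f\big\rangle=(1-u)^{-e-NK/(2z)}\langle f\rangle,
\]
and $\langle f\rangle$ is a multiple of $z^e$.
Terms of odd degree have expectation zero.
Lemmas~\ref{lem:jack} and~\ref{lem:parametrix} therefore give
\[
G=u-\tfrac12u^2-\tfrac12K\log(1-u)+\frac zN\log U,
\]
where $U$ is obtained from
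\[
b\cdot\exp\Big(\frac uz\sum_{k\geq3}\sum_i\frac{s_i^k}{k!}\Big)
\]
by replacing each term $f$ of degree $2e$ in $s$ with $(1-u)^{-e}\langle f\rangle$.

Consider a term made of $b_{r,t}$ and power sums of degrees $k_1,\dots,k_p\geq3$.
It has $2e=t+\sum k_i$, and it contributes a multiple of $u^p(1-u)^{-e}z^j$ with $j=r+e-p$.
Here $e\geq p$, and
\[
3j-e=3r+t+\sum_i(k_i-3)\geq0.
\]
So the coefficient of $z^j$ in $U$ is a polynomial of degree at most $3j$ in $(1-u)^{-1}$.
Degree $3j$ is reached only by the terms with $r=t=0$ and all $k_i=3$.
These are exactly the terms on the left side of \eqref{eq:gaussian}.
The degree bound passes to $\log U$, and by \eqref{eq:gaussian} the top coefficients of $\frac zN\log U$ are the $\sF_j$.
\end{proof}

\end{document}
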